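\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathfrak n}
\newcommand{\CJ}{\mathbf{CJ}^{\infty}}
\newcommand{\Rep}{\mathrm{Rep}^{\infty,F}}

\begin{document}
\title[Casselman-Jacquet modules and finite differences]
{Stability of the smooth Casselman-Jacquet functor via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Chan, Wu, Yu and Zhang on the stability, surjectivity, epiness and transitivity properties of the smooth Casselman-Jacquet functors. We replace a product of Lie algebra elements by a product of difference quotients, and let the step tend to infinity. The argument applies to smooth Fr\'echet representations of polynomial growth of any simply connected nilpotent Lie group.
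\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Casselman \cite{Ca78} studied a Harish-Chandra module through its quotients by the powers of a nilradical $\n$. For a smooth Fr\'echet representation $\pi$, the corresponding objects are the quotients $\pi/\overline{\n^k.\pi}$. Here there is no finite generation, so the Noetherian methods which control the algebraic filtration are unavailable.

Chan, Wu, Yu and Zhang \cite{CWYZ26} discovered that moderate growth is enough to control this filtration. Their theorem is the basis of their real Bernstein-Zelevinsky filtration, and its surjectivity part is quoted in the proof of Casselman's comparison conjecture by Xiao and Yu \cite{XY26}.

The proof in \cite{CWYZ26} exhibits $\pi/\bigcap_k\overline{\n^k.\pi}$ as a quotient of a completed tensor product with $\mathbb C[[\n^*]]$. It uses the Schwartz algebra action, the Dixmier-Malliavin theorem, the Fourier transform, Borel's lemma, and a comparison between invariant and constant coefficient differential operators on a nilpotent group. The goal of this article is a proof which needs none of these. Its ingredients are Taylor's formula of order two, the Baker-Campbell-Hausdorff formula, and one Cauchy sequence.

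\subsection{Main results}

Fix a reductive Lie group $G$ and a parabolic subgroup $P$. Write $N_P$ for the unipotent radical of $P$, and $\n$ for the Lie algebra of $N_P$. We keep the notation $\Rep(\cdot)$ of \cite{CWYZ26} for categories of smooth Fr\'echet representations of moderate growth. The Casselman-Jacquet submodule and quotient of such a representation $\pi$ of $G$ or $P$ are the $P$-representations
\[
\CJ_{s,P}(\pi)=\bigcap_{k\geq 0}\overline{\n^k.\pi},
\qquad
\CJ_P(\pi)=\varprojlim_k \pi/\overline{\n^k.\pi}.
\]
The following is \cite[Theorem 1.2]{CWYZ26}.

\begin{theorem}\label{thm main}
For every $\pi$ in $\Rep(G)$, or more generally in $\Rep(P)$, we have:
\begin{enumerate}
\item (=Corollary \ref{cor stable}) The subspace $\n.\CJ_{s,P}(\pi)$ is dense in $\CJ_{s,P}(\pi)$.
\item (=Corollary \ref{cor surj}) The natural map $\pi\to\CJ_P(\pi)$ is onto, and
\[
0\to \CJ_{s,P}(\pi)\to\pi\to\CJ_P(\pi)\to 0
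\]
is a strict short exact sequence in $\Rep(P)$.
\item (=Corollary \ref{cor epi}) Both $\CJ_{s,P}$ and $\CJ_P$ preserve epimorphisms, and $\CJ_P$ preserves surjective morphisms.
\item (=Corollary \ref{cor trans}) If $Q\subset P$ is another parabolic subgroup of $G$, then $\CJ_Q\circ\CJ_P(\pi)\cong\CJ_Q(\pi)$.
\end{enumerate}
\end{theorem}

The proof rests on one observation (Lemma \ref{lem key}). For $X_1,\ldots,X_k\in\n$ and $v\in\pi$, consider
\begin{equation}\label{eqn vt}
v_t=\frac{e^{tX_1}-1}{t}\cdots\frac{e^{tX_k}-1}{t}.v \qquad (t>0).
\end{equation}
Modulo $\overline{\n^{k+1}.\pi}$, this vector equals $X_1\cdots X_k.v$ for \emph{every} $t$. On the other hand, in a given seminorm the numerator grows at most like a power of $t$ whose exponent does not depend on $k$. So, once $k$ is large, $v_t$ tends to $0$ in that seminorm as $t\to\infty$.

\begin{remark}
Only the action of the unipotent radical matters in (1)--(3), and we prove these parts for an arbitrary simply connected nilpotent Lie group. We also give a direct proof of the Schwartz algebra description of $\CJ_{s,P}(\pi)$ (Proposition \ref{prop schwartz}). The results in Parts 2 and 3 of \cite{CWYZ26}, on Casselman-Wallach representations and on mirabolic induction, are not needed for Theorem \ref{thm main} and are not reproved here.
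\end{remark}

\subsection{Guiding examples}

\begin{example}[Borel's lemma]\label{ex borel}
Let $t\in\mathbb R$ act on $\pi=\mathcal S(\mathbb R)$ as multiplication by $e^{itx}$. Then $\overline{\n^k.\pi}=x^k\mathcal S(\mathbb R)$, and the surjectivity of $\pi\to\varprojlim_k\pi/\overline{\n^k.\pi}=\mathbb C[[x]]$ is Borel's lemma. With all $X_j=1$, the vector \eqref{eqn vt} is the function
\[
v_t(x)=\Big(\frac{e^{itx}-1}{t}\Big)^k v(x).
\]
It has the same $k$-jet at $0$ as $(ix)^kv(x)$, while its derivatives of order less than $k$ tend uniformly to $0$ as $t\to\infty$. Thus Borel's lemma is a special case of our argument rather than an input.
\end{example}

\begin{example}[Exponential growth]
The same formula defines a smooth representation of $\mathbb R$ on the space of entire functions. The inverse limit is again $\mathbb C[[x]]$, but now the natural map is not onto. Hence the growth condition cannot be dropped.
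\end{example}

\subsection{Relations to earlier work}

Proposition \ref{prop seminorm} contains an effective form of \cite[Proposition 4.3]{CWYZ26}. The insight that such a property of seminorms governs Theorem \ref{thm main} is due to \cite{CWYZ26}. The formal deductions from part (2), namely transitivity and the assertions on $\CJ_P$ in part (3), are also the same as theirs. Our contribution is Lemma \ref{lem key}, which replaces the analysis in \cite[Sections 3 and 4]{CWYZ26}, together with the direct deductions of stability and epiness.

The tools are classical. The principle that polynomial growth bounds an order of nilpotency is familiar from the Gelfand-Hille theorem \cite{Hi44, Ze94}, and the case $k=1$ of \eqref{eqn vt} is the usual estimate in the mean ergodic theorem. That $e^X-1$ and $X$ agree on graded pieces is a standard feature of augmentation filtrations, cf.\ \cite{Qu68}. The successive approximation in Proposition \ref{prop seminorm} is the abstract Mittag-Leffler argument (see the survey \cite{Mu95}), and a version of it appears in \cite[Proposition 6.1]{CWYZ26}.

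\subsection{Organization of the article}

Section \ref{s prelim} fixes notation. Section \ref{s seminorms} contains the estimate and its consequence for seminorms. Sections \ref{s stable} and \ref{s functorial} deduce Theorem \ref{thm main}. Section \ref{s schwartz} is a supplement on Schwartz functions, which is not used in the proof of the theorem.

\section{Preliminaries}\label{s prelim}

\subsection{General notions}

A \emph{smooth Fr\'echet representation} of a Lie group is a continuous representation on a complex Fr\'echet space whose orbit maps are all smooth. The Lie algebra then acts by continuous operators, by the Banach-Steinhaus theorem.

Let $\|\cdot\|_G$ be an algebraic scale on $G$ \cite[2.1.2]{BK14}, and let $H$ be $G$ or a parabolic subgroup. A smooth Fr\'echet representation $\pi$ of $H$ belongs to $\Rep(H)$ if each continuous seminorm $p$ admits an integer $r\geq 0$ and a continuous seminorm $p'$ with $p(h.v)\leq\|h\|_G^r\,p'(v)$ for all $h\in H$ and $v\in\pi$. Morphisms are the continuous equivariant linear maps. A morphism is \emph{strict} if its image is closed.

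Restricting seminorms, or passing to quotient seminorms, shows that $\Rep(H)$ is closed under taking closed invariant subspaces and Hausdorff quotients. By considering the quotient by the closure of the image, one sees that the epimorphisms are exactly the morphisms with dense image.

\subsection{Nilpotent groups}

Let $N$ be a connected, simply connected nilpotent Lie group with Lie algebra $\n$. Fix a norm $|\cdot|$ on $\n$, and an integer $c\geq 1$ such that every bracket of more than $c$ elements of $\n$ is zero. We write $e^X$ for $\exp(X)$.

Let $X_1,\ldots,X_k\in\n$. The Baker-Campbell-Hausdorff formula expresses the logarithm of $e^{t_1X_1}\cdots e^{t_kX_k}$ as a fixed linear combination of the $t_jX_j$ and their iterated brackets. Only brackets of length at most $c$ survive, and so
\begin{equation}\label{eqn bch}
e^{t_1X_1}\cdots e^{t_kX_k}=e^{Z(t_1,\ldots,t_k)},\qquad \deg Z\leq c,
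\end{equation}
for a polynomial map $Z:\mathbb R^k\to\n$. The bound on the total degree is independent of $k$.

A smooth Fr\'echet representation $\pi$ of $N$ has \emph{polynomial growth} if each continuous seminorm $p$ admits an integer $d=d(p)\geq 0$ and a continuous seminorm $p'$ such that
\begin{equation}\label{eqn growth}
p(e^X.v)\leq (1+|X|)^{d}\,p'(v)\qquad (X\in\n,\ v\in\pi).
\end{equation}
When $N=N_P$, the elements of $\n$ are nilpotent matrices in the representation defining the scale, so $\|e^X\|_G$ is bounded by a polynomial in $X$. Hence every object of $\Rep(G)$ or $\Rep(P)$ has polynomial growth as a representation of $N_P$.

\emph{From now on, $\pi$ and $\sigma$ denote smooth Fr\'echet representations of $N$ of polynomial growth.}

\subsection{The filtration}

Let $\n^k.\pi$ be the span of the vectors $X_1\cdots X_k.v$ with $X_j\in\n$ and $v\in\pi$. Put
\[
\pi_k=\overline{\n^k.\pi},\qquad \pi_\infty=\bigcap_{k\geq 0}\pi_k ,
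\]
so that $\pi=\pi_0\supset\pi_1\supset\cdots$. By continuity of the operators in $\n$, we have $\overline{\n.\pi_k}=\pi_{k+1}$. The identity $g.X.v=\mathrm{Ad}(g)(X).g.v$ shows that each $\pi_k$ is $N$-invariant, and also $P$-invariant when $\pi$ is in $\Rep(P)$ and $N=N_P$.

For a continuous seminorm $p$, a vector $v$ and a subset $B$ of $\pi$, let
\[
\mathrm{dist}_p(v,B)=\inf_{b\in B}p(v-b).
\]
If $B\subset A$ and $\mathrm{dist}_p(a,B)=0$ for all $a\in A$, we call $B$ \emph{$p$-dense} in $A$. This relation is transitive and invariant under translation. If $B$ is $p$-dense in $A$, then it is $p$-dense in $\overline A$. A vector $v$ lies in $\overline B$ if and only if $\mathrm{dist}_p(v,B)=0$ for every continuous seminorm $p$.

\section{Seminorms and finite differences}\label{s seminorms}

We first compare two consecutive terms of the filtration, and then use completeness to reach the intersection.

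\begin{lemma}\label{lem key}
Let $p$ be a continuous seminorm on $\pi$, and let $k>c\,d(p)$. Then $\pi_{k+1}$ is $p$-dense in $\pi_k$.
\end{lemma}

\begin{proof}
The function $\mathrm{dist}_p(\cdot,\pi_{k+1})$ is a continuous seminorm. So it suffices to show that it vanishes at each vector $X_1\cdots X_k.v$ with $X_1,\ldots,X_k\in\n$ and $v\in\pi$.

For $X\in\n$, $t>0$, $j\geq 0$ and $w\in\pi_j$, Taylor's formula gives
\[
(e^{tX}-1).w-tX.w=\int_0^t(t-s)\,e^{sX}.X^2.w\,ds\ \in\ \pi_{j+2},
\]
since $\pi_{j+2}$ is closed and $N$-invariant. Thus $(e^{tX}-1)/t$ maps each $\pi_j$ into $\pi_{j+1}$, and it induces the same map $\pi_j/\pi_{j+1}\to\pi_{j+1}/\pi_{j+2}$ as $X$ does. Composing $k$ such maps, we get
\[
v_t:=t^{-k}(e^{tX_1}-1)\cdots(e^{tX_k}-1).v\ \equiv\ X_1\cdots X_k.v \pmod{\pi_{k+1}}
\]
for every $t>0$. Now expand the product, and apply \eqref{eqn bch} and \eqref{eqn growth}:
\[
\mathrm{dist}_p(X_1\cdots X_k.v,\pi_{k+1})\leq p(v_t)
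\leq t^{-k}\sum_{a\in\{0,1\}^k}p\big(e^{Z(ta)}.v\big)
=O\big(t^{c\,d(p)-k}\big)
\]
as $t\to\infty$. The left-hand side does not depend on $t$, so it is zero.
\end{proof}

\begin{proposition}\label{prop seminorm}
Let $A_0\supset A_1\supset\cdots$ be subsets of $\pi$ such that each $A_k$ is a coset of $\pi_k$. Let $p$ be a continuous seminorm, and let $m>c\,d(p)$. Then $\bigcap_kA_k$ is non-empty and $p$-dense in $A_m$. In particular, $\pi_\infty$ is $p$-dense in $\pi_m$.
\end{proposition}

\begin{proof}
Choose seminorms $p=p_1\leq p_2\leq\cdots$ defining the topology of $\pi$, and integers $m=k_1<k_2<\cdots$ with $k_j>c\,d(p_j)$. By Lemma \ref{lem key} and transitivity, $\pi_{k_{j+1}}$ is $p_j$-dense in $\pi_{k_j}$. Translating by a point of $A_{k_{j+1}}$, we see that $A_{k_{j+1}}$ is $p_j$-dense in $A_{k_j}$.

Given $y_1\in A_m$ and $\varepsilon>0$, we can therefore choose successively
\[
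y_{j+1}\in A_{k_{j+1}}\quad\text{with}\quad p_j(y_{j+1}-y_j)<2^{-j}\varepsilon .
\]
The sequence $(y_j)$ is Cauchy. Its limit $y$ lies in every $A_k$, because $A_k$ is closed and contains all but finitely many $y_j$. Finally, $p(y-y_1)\leq\varepsilon$.
\end{proof}

\begin{remark}
The last assertion says that the seminorm induced by $p$ on $\pi/\pi_\infty$ vanishes on $\pi_m/\pi_\infty$ for $m>c\,d(p)$. So every sequence $x_k\in\pi_k/\pi_\infty$ tends to $0$, which is \cite[Proposition 1.1]{CWYZ26}. The bound on $m$ is sharp in Example \ref{ex borel}. There $c=1$, the seminorm $p(v)=|v^{(d)}(0)|$ satisfies \eqref{eqn growth} with exponent $d$, and $p$ vanishes on $\pi_\infty$ but not on $\pi_d$.
\end{remark}

\section{Stability theorem}\label{s stable}

To prove stability, we pull a seminorm back along the action of $\n$.

\begin{corollary}\label{cor stable}
We have $\overline{\n.\pi_\infty}=\pi_\infty$.
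\end{corollary}

\begin{proof}
The inclusion $\subset$ holds because $\pi_\infty$ is closed and $\n$-invariant. For the converse, let $X_1,\ldots,X_n$ be a basis of $\n$, and let $q$ be any continuous seminorm on $\pi$. Put $p(v)=\sum_iq(X_i.v)$. By Proposition \ref{prop seminorm}, $\pi_\infty$ is $p$-dense in some $\pi_m$. Since
\[
q\Big(\sum_iX_i.v_i-\sum_iX_i.w_i\Big)\leq\sum_ip(v_i-w_i),
\]
the space $\n.\pi_\infty$ is $q$-dense in $\n.\pi_m$. It is therefore $q$-dense in $\overline{\n.\pi_m}=\pi_{m+1}$, which contains $\pi_\infty$. As $q$ is arbitrary, $\pi_\infty\subset\overline{\n.\pi_\infty}$.
\end{proof}

\section{Surjectivity, epiness and transitivity}\label{s functorial}

\subsection{Surjection onto the Casselman-Jacquet quotient}

\begin{corollary}\label{cor surj}
The natural map $\pi\to\varprojlim_k\pi/\pi_k$ is onto, and it induces a topological isomorphism $\pi/\pi_\infty\cong\varprojlim_k\pi/\pi_k$. In particular, Theorem \ref{thm main}(2) holds.
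\end{corollary}

\begin{proof}
An element of the inverse limit is a decreasing sequence of cosets $A_k$ of the $\pi_k$. Its preimage in $\pi$ is $\bigcap_kA_k$, which is non-empty by Proposition \ref{prop seminorm}. So the natural map is a continuous surjection of Fr\'echet spaces with kernel $\pi_\infty$, and the open mapping theorem gives the isomorphism.

For $\pi$ in $\Rep(P)$ and $N=N_P$, the isomorphism is $P$-equivariant. It identifies $\CJ_P(\pi)$ with the object $\pi/\CJ_{s,P}(\pi)$ of $\Rep(P)$.
\end{proof}

\subsection{Epiness}

Here we pull a seminorm back along a morphism.

\begin{corollary}\label{cor epi}
Let $f:\pi\to\sigma$ be a continuous $N$-equivariant linear map with dense image. Then the induced maps
\[
\pi_\infty\to\sigma_\infty
\qquad\text{and}\qquad
\varprojlim_k\pi/\pi_k\to\varprojlim_k\sigma/\sigma_k
\]
have dense image. If $f$ is onto, then so is the second map.
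\end{corollary}

\begin{proof}
For every $k$ we have $\overline{f(\pi_k)}=\overline{\n^k.f(\pi)}=\sigma_k$. Let $q$ be any continuous seminorm on $\sigma$. By Proposition \ref{prop seminorm}, $\pi_\infty$ is $(q\circ f)$-dense in some $\pi_m$. Hence $f(\pi_\infty)$ is $q$-dense in $\overline{f(\pi_m)}=\sigma_m$, which contains $\sigma_\infty$. As $q$ is arbitrary, $f(\pi_\infty)$ is dense in $\sigma_\infty$.

By Corollary \ref{cor surj}, the second map is the map $\pi/\pi_\infty\to\sigma/\sigma_\infty$ induced by $f$. Its image is the projection of $f(\pi)$. This is dense, and it is the whole space if $f$ is onto.
\end{proof}

\subsection{Transitivity}

\begin{corollary}\label{cor trans}
Let $Q\subset P$ be parabolic subgroups of $G$, and let $\pi$ be in $\Rep(P)$. The natural map $\pi\to\CJ_P(\pi)$ induces an isomorphism $\CJ_Q(\pi)\cong\CJ_Q\circ\CJ_P(\pi)$ in $\Rep(Q)$.
\end{corollary}

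\begin{proof}
Take $N=N_P$, and put $\mathfrak u=\mathrm{Lie}(N_Q)$ and $\sigma=\CJ_P(\pi)$. By Corollary \ref{cor surj}, $\sigma=\pi/\pi_\infty$. Since $\n\subset\mathfrak u$, the closed subspace $\overline{\mathfrak u^k.\pi}$ contains $\pi_\infty$. Its image in $\sigma$ is therefore closed, and so equals $\overline{\mathfrak u^k.\sigma}$. We obtain $Q$-equivariant topological isomorphisms
\[
\pi/\overline{\mathfrak u^k.\pi}\cong\sigma/\overline{\mathfrak u^k.\sigma},
\]
compatible as $k$ varies. Now take the inverse limit.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\section{An alternate description of the Casselman-Jacquet submodule}\label{s schwartz}

The degree bound \eqref{eqn bch} also gives the description of $\pi_\infty$ which is used for Bernstein-Zelevinsky filtrations.

Let $\mathcal S_0(\n)$ be the space of Schwartz functions on $\n$ whose integral against every polynomial is zero. Equivalently, their Fourier transforms vanish to infinite order at $0$. By \eqref{eqn growth}, the integral
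\[
\pi(\varphi)v=\int_{\n}\varphi(X)\,e^X.v\,dX\qquad(\varphi\in\mathcal S_0(\n),\ v\in\pi)
\]
converges in $\pi$. Let $\omega$ be the closed span of these vectors. In the notation of \cite{CWYZ26}, $\omega=\overline{\mathcal S(\n^*\setminus\{0\}).\pi}$, and the next statement is the first equality of \cite[Corollary 9.2]{CWYZ26}.

\begin{proposition}\label{prop schwartz}
We have $\pi_\infty=\omega$.
\end{proposition}

\begin{proof}
By Taylor's formula, $e^X.v\equiv\sum_{j<k}X^j.v/j!$ modulo $\pi_k$. The right-hand side is a polynomial in $X$, so $\pi(\varphi)v\in\pi_k$ for all $k$. Hence $\omega\subset\pi_\infty$.

Conversely, let $\ell$ be a continuous linear functional on $\pi$ which vanishes on $\omega$, and put $d=d(|\ell|)$. For $v\in\pi$, the continuous function $h(X)=\ell(e^X.v)$ is $O((1+|X|)^d)$ and annihilates $\mathcal S_0(\n)$. Its Fourier transform is thus a distribution supported in $\{0\}$. So $h$ is a polynomial, necessarily of degree at most $d$. By \eqref{eqn bch}, for any $X_1,\ldots,X_k\in\n$,
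\[
\ell(e^{t_1X_1}\cdots e^{t_kX_k}.v)=h(Z(t_1,\ldots,t_k))
\]
is a polynomial of degree at most $cd$. Take $k>cd$ and apply $\partial_{t_1}\cdots\partial_{t_k}$ at the origin. This gives $\ell(X_1\cdots X_k.v)=0$, so $\ell$ vanishes on $\pi_k\supset\pi_\infty$. By the Hahn-Banach theorem, $\pi_\infty\subset\omega$.
\end{proof}

\end{document}
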